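\documentclass[10pt, reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\def\Bcal{\mathcal{B}}
\def\Acal{\mathcal{A}}
\def\Rbb{\mathbb{R}}
\def\Tbb{\mathbb{T}}
\def\Zbb{\mathbb{Z}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Non-degeneracy of the Weil--Petersson metric]{Non-degeneracy of the
Weil--Petersson metric on the space of Blaschke products: A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that McMullen's Weil--Petersson semi-norm on the space
$\Bcal_d^{fm}$ of fixed-point-marked Blaschke products is a norm in every
degree $d\ge2$. This contains the theorem of He, Lee and Park on
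non-degeneracy transverse to, and almost everywhere along, the level sets of
the attracting multiplier, and it confirms their conjecture. Apart from
McMullen's variance formula, the proof uses only the invariance of Lebesgue
measure and calculus on the circle.
\end{abstract}

\maketitle

\section{Introduction}
In Sullivan's dictionary, Blaschke products play the role of Fuchsian groups,
and their moduli space plays the role of Teichm\"uller space. McMullen
\cite{McM08} expressed the Weil--Petersson metric of Teichm\"uller space in
dynamical terms, and the same expressions define a semi-norm $\|\cdot\|_{WP}$
on the space $\Bcal_d^{fm}$ of degree $d\ge2$ Blaschke products with marked
fixed points. Ivrii \cite{Ivrii} studied its geometry for $d=2$. He, Lee and
Park conjectured that $\|\cdot\|_{WP}$ is a norm
\cite[Section 2.2.2]{HLP24}, and proved this for most tangent vectors in
\cite{HLP25}. The purpose of this paper is to give a much shorter argument,
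which applies to all tangent vectors at once.

\subsection{The Weil--Petersson semi-norm has no degenerating vectors}
Our main result is the following.

\begin{theorem}\label{thm:main}
Let $d\ge2$. Every non-zero $\vec v\in T\Bcal_d^{fm}$ satisfies
$\|\vec v\|_{WP}>0$.
\end{theorem}

Let $\Delta$ be the unit disk. For $\lambda\in\Delta$, let
$\Acal_d^{fm}(\lambda)\subset\Bcal_d^{fm}$ be the locus where the first marked
fixed point, which is attracting, has multiplier $\lambda$. These loci have
real codimension two, and their tangent spaces form a sub-bundle
$T\Acal_d^{fm}$ of $T\Bcal_d^{fm}$. Theorem \ref{thm:main} contains the main
theorem of \cite{HLP25}.

\begin{theorem}[{\cite[Theorem 1]{HLP25}}]\label{thm:HLP}
For $d\ge2$, we have $\|\vec v\|_{WP}\neq0$
\begin{enumerate}
\item for every $\vec v\in T\Bcal_d^{fm}\setminus T\Acal_d^{fm}$, and
\item for Lebesgue almost every $\vec v\in T\Acal_d^{fm}$.
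\end{enumerate}
\end{theorem}

Part (2) has content only for $d\ge3$, since the loci $\Acal_2^{fm}(\lambda)$
are points. Theorem \ref{thm:main} also contains the results of \cite{HLP25} in
degrees two and three, including the cubic directions left open there, and it
verifies the non-degeneracy hypothesis of \cite[Theorem 3.8]{HLP24}.

We record two further consequences. The first recovers
\cite[Theorem 3]{HLP25}. The second is the property called
\emph{infinitesimal marked multiplier rigidity} in that paper.

\begin{theorem}\label{thm:conseq}
Let $d\ge 2$.
\begin{enumerate}
\item The norm $\|\cdot\|_{WP}$ comes from a continuous Riemannian metric on
$\Bcal_d^{fm}$. In particular, distinct points are at positive distance.
\item Let $([f_t])$ be a smooth path in $\Bcal_d^{fm}$. If the multiplier of
every repelling cycle has zero derivative at $t=0$, then
$\frac{d}{dt}\big|_{t=0}[f_t]=0$.
\end{enumerate}
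\end{theorem}

\subsection{Earlier work on deformations of expanding maps}
The proof of Theorem \ref{thm:HLP}(1) in \cite{HLP25} builds a complex
structure on $\Bcal_d^{fm}$ through a simultaneous uniformization theorem,
obtained by quasiconformal surgery. Following an idea of Ivrii, it shows that
this structure preserves $\|\cdot\|_{WP}$. It then combines this with a case
analysis of the holomorphic index formula for all iterates. Part (2) is
derived from marked multiplier rigidity and a theorem of Shub and Sullivan
\cite{SS85}. None of these steps is needed here. The simultaneous
uniformization theorem is a separate result, which we neither use nor reprove.

Our argument draws on three known ideas. First, Equation \eqref{eq:TCE} below
is the \emph{twisted cohomological equation}, studied by Baladi and Smania
\cite{BS08} among others. Grotta-Ragazzo and Smania
\cite[Sections 4 and 13]{GRS21} differentiate it, and they express the pressure
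pseudo-metric of piecewise expanding maps through the function $\psi$ of
Equation \eqref{eq:psi}. Second, a vector tangent to the normalized potentials
lies in the kernel of the transfer operator, where the variance is the square
of the $L^2$-norm. This appears in work of Giulietti, Kloeckner, Lopes and
Marcon \cite{GKLM18}, and the orthogonality behind it is that of Gordin's
martingale method \cite{Gor69}. Third, Lemma \ref{lem:rigid} is an
infinitesimal counterpart of the rigidity theorem of Shub and Sullivan
\cite{SS85}, and it spreads regularity by expansion as is customary in such
results. Our contribution is to observe that for Blaschke products these ideas
fit together with no need for spectral theory or a regularity theorem.

\subsection{Summary of the proofs}
By McMullen's formula, $\|\vec v\|_{WP}^2$ is a positive multiple of the
asymptotic variance of a function $\psi$ on the circle. In general, zero
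variance means only that $\psi$ is a coboundary. However, all Blaschke products
fixing $0$ preserve the same measure, namely Lebesgue measure. Differentiating
this fact shows that the variance equals $\int\psi^2$ (Lemma \ref{lem:L2}), so
a degenerating vector has $\psi\equiv0$. This identity can be solved for the
infinitesimal conjugacy $w$, which shows that $w$ is $C^1$. Then $w'$ is
invariant under the dynamics, hence constant, and the deformation is trivial
(Lemma \ref{lem:rigid}).

\section{Preliminaries}
In Sections \ref{sec:space} and \ref{sec:circle}, we describe a tangent vector
to $\Bcal_d^{fm}$ by functions on the circle $\Tbb:=\Rbb/\Zbb$. In Section
\ref{sec:WP}, we state McMullen's formula. We identify functions on $\Tbb$ with
$1$-periodic functions on $\Rbb$. A dot denotes $\partial_t|_{t=0}$, and $g^n$
denotes the $n$-th iterate of $g$.

\subsection{The space of fixed-point-marked Blaschke products}\label{sec:space}
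A point of $\Bcal_d^{fm}$ is a M\"obius conjugacy class of hyperbolic Blaschke
products of degree $d$ with ordered fixed points. The two attracting fixed
points come first, and the $d-1$ repelling ones follow in cyclic order. Moving
the first three to $0,\infty,1$ gives the \emph{standard representative}
\begin{equation}\label{eq:standard}
f(z)=c\,z\prod_{j=1}^{d-1}\frac{z-a_j}{1-\overline{a_j}z},
\qquad a_j\in\Delta,\quad |c|=1,\quad f(1)=1 .
\end{equation}
All fixed points are simple, so they move smoothly with $f$. The smooth
structure of $\Bcal_d^{fm}$ is therefore the one given by the coefficients of
$f=P/Q$, where $P$ and $Q$ are coprime and $Q(0)=1$.

From now on, $(f_t)$ is a smooth path of standard representatives, $f:=f_0$,
and $\vec v:=\frac{d}{dt}\big|_{t=0}[f_t]$. We note that
\begin{equation}\label{eq:zero}
\dot f=0 \text{ on the unit circle }S^1\quad\Longrightarrow\quad \vec v=0 .
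\end{equation}
Indeed, in that case $\dot PQ=P\dot Q$. Since $P$ has degree $d$ and is prime
to $Q$, the pair $(\dot P,\dot Q)$ is a constant multiple of $(P,Q)$. The
constant is $\dot Q(0)=0$.

\subsection{Dynamics on the circle}\label{sec:circle}
Define $g_t\colon\Rbb\to\Rbb$ by $f_t(e^{2\pi ix})=e^{2\pi ig_t(x)}$ and
$g_t(0)=0$, and put $g:=g_0$. Then $g_t(x)$ is smooth in $(t,x)$ and
$g_t(x+1)=g_t(x)+d$. We use the same letters for the induced maps of $\Tbb$.
The logarithmic derivative of \eqref{eq:standard} gives
\[
g_t'(x)=1+\sum_{j=1}^{d-1}\frac{1-|a_j|^2}{|e^{2\pi ix}-a_j|^2}>1,
\]
where the $a_j$ are those of $f_t$. Hence $g_t$ is a uniformly expanding
diffeomorphism of $\Rbb$, and $0$ is its only fixed point in $\Rbb$.

\subsection*{Invariance of Lebesgue measure}
Let $u$ be continuous on $\overline\Delta$ and harmonic in $\Delta$. Then so is
$u\circ f_t$, and both functions have mean $u(0)$ on $S^1$. Thus $g_t$
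preserves Lebesgue measure on $\Tbb$. For continuous functions $a,b$ on $\Tbb$,
a change of variables gives
\begin{equation}\label{eq:change}
\int_\Tbb a\cdot(b\circ g_t)\,dx
=\int_\Tbb b(x)\sum_{g_t(y)=x}\frac{a(y)}{g_t'(y)}\,dx ,
\end{equation}
where the sum runs over the $d$ preimages of $x$ in $\Tbb$. Taking $a=1$, we
see that the invariance can be written as
\begin{equation}\label{eq:one}
\sum_{g_t(y)=x}\frac1{g_t'(y)}=1\qquad\text{for all $t$ and all }x\in\Tbb .
\end{equation}

\subsection*{The infinitesimal conjugacy}
Consider the continuous maps $h\colon\Rbb\to\Rbb$ with $h(x+1)=h(x)+1$, with
the uniform distance. On this space, $h\mapsto g_t^{-1}\circ h\circ g$ is a
contraction, and it is smooth in $(t,h)$. By the implicit function theorem, its
fixed point $h_t$ is smooth in $t$. This is the usual conjugacy:
\[
h_t\circ g=g_t\circ h_t,\qquad h_0=\mathrm{id},\qquad h_t(0)=0 .
\]
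It is a homeomorphism, whose inverse is obtained by exchanging $g$ and $g_t$.

Put $X:=\dot g$ and $w:=\dot h$. Both are $1$-periodic and vanish at $0$. The
function $X$ is smooth, while $w$ is so far only continuous. Differentiating
the conjugacy relation in $t$ gives
\begin{equation}\label{eq:TCE}
w\circ g=X+g'w .
\end{equation}
Finally, we define the continuous function
\begin{equation}\label{eq:psi}
\psi:=\frac{\partial}{\partial t}\Big|_{t=0}\log (g_t'\circ h_t)
=\frac{X'+g''w}{g'},
\end{equation}
and we write $S_n\psi:=\sum_{k=0}^{n-1}\psi\circ g^k$.

\subsection{McMullen's variance formula}\label{sec:WP}
Welding $f|_\Delta$ to $f_t|_{\mathbb P^1\setminus\overline\Delta}$ along $h_t$
produces a smooth family of rational maps $F_t$ with $F_0=f$. It comes with
conformal maps $H_t\colon\Delta\to\mathbb P^1$ such that
$H_t\circ f=F_t\circ H_t$ and $H_0=\mathrm{id}$. With $\eta:=\dot H$, the
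\emph{Weil--Petersson semi-norm} is defined by
\[
\|\vec v\|_{WP}^2:=\lim_{r\to1}\frac{1}{4\pi|\log(1-r)|}
\int_{|z|=r}|\eta'(z)|^2\,|dz| .
\]
(In \cite{HLP25} the left side is printed without the square, which does not
affect where it vanishes.) The following identity with the pressure semi-norm
is the only theorem we quote in proving Theorems \ref{thm:main} and
\ref{thm:HLP}. It is also the starting point of \cite{HLP25}.

\begin{thm}[{McMullen \cite[Theorems 1.6, 1.7 and 2.6]{McM08};
see also \cite[Section 2.2.2]{HLP24}}]\label{thm:McM}
We have
\[
\|\vec v\|_{WP}^2=\frac{\mathrm{Var}(\psi)}{4\int_\Tbb\log g'\,dx},
\qquad\text{where}\quad
\mathrm{Var}(\psi):=\lim_{n\to\infty}\frac1n\int_\Tbb(S_n\psi)^2\,dx .
\]
\end{thm}

\section{Proofs of Theorems \ref{thm:main}, \ref{thm:HLP} and \ref{thm:conseq}}
We prove two lemmas in Section \ref{sec:lemmas}. They give Theorems
\ref{thm:main} and \ref{thm:HLP} in Section \ref{sec:main}, and Theorem
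\ref{thm:conseq} in Section \ref{sec:conseq}.

\subsection{Two lemmas}\label{sec:lemmas}

\begin{lem}\label{lem:L2}
For every $n\ge1$, we have $\int_\Tbb(S_n\psi)^2\,dx=n\int_\Tbb\psi^2\,dx$.
\end{lem}

\begin{proof}
Fix $x\in\Tbb$. The conjugacy $h_t$ maps the $g$-preimages of $x$ bijectively
to the $g_t$-preimages of $h_t(x)$. So \eqref{eq:one}, applied at $h_t(x)$,
reads
\[
\sum_{g(y)=x}\frac{1}{g_t'(h_t(y))}=1 .
\]
The points $y$ do not depend on $t$. Differentiating at $t=0$, we obtain
\[
\sum_{g(y)=x}\frac{\psi(y)}{g'(y)}=0 .
\]
By \eqref{eq:change}, $\psi$ is therefore orthogonal in $L^2(\Tbb)$ to
$b\circ g$ for every continuous $b$. In particular, it is orthogonal to
$\psi\circ g^k$ for all $k\ge1$. Since $g$ preserves Lebesgue measure, the
functions $\psi,\psi\circ g,\psi\circ g^2,\dots$ are pairwise orthogonal and
have equal norms.
\end{proof}

\begin{lem}\label{lem:rigid}
If $\psi\equiv0$, then $\vec v=0$.
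\end{lem}

\begin{proof}
We have $\dot f(e^{2\pi ix})=2\pi i\,X(x)f(e^{2\pi ix})$. By \eqref{eq:zero},
it is thus enough to show that $X\equiv0$. By \eqref{eq:psi}, the hypothesis
says that
\begin{equation}\label{eq:null}
X'+g''w=0 .
\end{equation}
If $g''\equiv0$, then $X$ is constant, so $X\equiv X(0)=0$.

Otherwise, $g''$ has no zeros on some open interval $I\subset\Rbb$, and
$w=-X'/g''$ is $C^1$ on $I$. By \eqref{eq:TCE}, $w$ is then $C^1$ on $g(I)$,
and inductively on every $g^n(I)$. For large $n$ this interval has length
greater than $1$. Since $w$ is $1$-periodic, it is $C^1$ on $\Rbb$.

We may now differentiate \eqref{eq:TCE} in $x$. Using \eqref{eq:null}, we get
\[
g'\cdot(w'\circ g)=X'+g''w+g'w'=g'w' ,
\]
so $w'\circ g=w'$. For every $x\in\Rbb$ we have $g^{-n}(x)\to0$, and therefore
$w'(x)=w'(g^{-n}(x))\to w'(0)$. Thus $w'$ is constant. As $w$ is periodic and
$w(0)=0$, we conclude that $w\equiv0$. Then $X\equiv0$ by \eqref{eq:TCE}.
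\end{proof}

\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:HLP}}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Theorem \ref{thm:McM} and Lemma \ref{lem:L2} give
\begin{equation}\label{eq:formula}
\|\vec v\|_{WP}^2=\frac{\int_\Tbb\psi^2\,dx}{4\int_\Tbb\log g'\,dx}.
\end{equation}
If this vanishes, then $\psi\equiv0$ because $\psi$ is continuous. Hence
$\vec v=0$ by Lemma \ref{lem:rigid}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:HLP}]
By Theorem \ref{thm:main}, the semi-norm vanishes only on the zero section.
This section lies in $T\Acal_d^{fm}$, which gives (1). For $d\ge3$, the fibers
of $T\Acal_d^{fm}$ have real dimension $2d-4>0$. So the zero section has
measure zero in $T\Acal_d^{fm}$, which gives (2).
\end{proof}

\begin{rem}
The proofs of the two lemmas show that $\mathrm{Var}(\psi)=0$ implies
$X\equiv0$ for any smooth family of orientation-preserving expanding circle
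maps that fix $0$ and preserve Lebesgue measure.
\end{rem}

\subsection{The path metric and multiplier rigidity}\label{sec:conseq}

\begin{proof}[Proof of Theorem \ref{thm:conseq}]
Write \eqref{eq:TCE} as $w=(w\circ g-X)/g'$ and iterate. This gives
\begin{equation}\label{eq:series}
w=-\sum_{n\ge0}\frac{X\circ g^n}{(g^{n+1})'} .
\end{equation}
The terms decay exponentially in the uniform norm, locally uniformly in
$([f],\vec v)$.

(1) By \eqref{eq:series} and \eqref{eq:psi}, the function $\psi\in C^0(\Tbb)$
is linear in $\vec v$ and continuous in $([f],\vec v)$. So \eqref{eq:formula}
is a continuous field of quadratic forms, and these are positive definite by
Theorem \ref{thm:main}. On a compact coordinate ball, such a field is bounded
below by a positive multiple of the Euclidean metric. Hence distinct points are
at positive distance.

(2) The derivatives of the terms in \eqref{eq:series} grow at most
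exponentially, so $w$ and $\psi$ are H\"older continuous. Let $x\in\Tbb$ have
period $p$ under $g$. The multiplier of the corresponding cycle of $f_t$ is
$\prod_{k=0}^{p-1}g_t'(h_t(g^k(x)))$, and its logarithmic derivative at $t=0$
is $S_p\psi(x)$. So $\psi$ sums to zero over every cycle. By Liv\v{s}ic's
theorem \cite{Liv72}, a H\"older function with this property equals
$u\circ g-u$ for some continuous $u$. Thus $S_n\psi$ is bounded independently
of $n$, and Lemma \ref{lem:L2} forces $\psi\equiv0$. By Lemma \ref{lem:rigid},
$\vec v=0$.
\end{proof}

\end{document}
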